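\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}

\title{Sharp Errors for Branching Internal Diffusion Limited Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Branching IDLA is the variant of Internal Diffusion Limited Aggregation in which the walkers are critical branching random walks. Asselah, Silvestri and Taggi showed that its limit shape on $\Z^d$, $d\ge3$, is a ball. They bounded the errors by powers of the radius $r$, and expected polynomial errors to be intrinsic to the model. We find the exact order of the errors for offspring laws with an exponential moment. It is $\sqrt r$ for $d=3$, but only $\log r$ for $d=4$. For $d\ge5$, the inner error has order $\sqrt{\log r}$ and the outer error has order $\log r$.

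The outer bound rests on a local form of the shrinking-shell argument of Duminil-Copin, Lucas, Yadin and Yehudayoff. It uses only the number of topplings per site near the boundary of the aggregate.
\end{abstract}

\section{Introduction}

In Internal Diffusion Limited Aggregation (IDLA), particles are released at the origin, and each one walks at random until it finds a vacant site and settles there \cite{DF}. Lawler, Bramson and Griffeath \cite{LBG} proved that on $\Z^d$ the aggregate is asymptotically a Euclidean ball. The deviations from this ball are very small. By the work of Asselah and Gaudilli\`ere \cite{AG1} and of Jerison, Levine and Sheffield \cite{JLS1,JLS2}, they are $O(\log r)$ for $d=2$ and $O(\sqrt{\log r})$ for $d\ge3$, where $r$ is the radius. The latter order is sharp \cite{AG2}.

One may ask how much of this survives when particles are conserved only on average. Asselah, Silvestri and Taggi \cite{AST} replaced the walks by critical branching random walks. They proved a spherical shape theorem for $d\ge3$, and showed that there is none for $d\le2$. Their bounds on the inner and outer errors are powers of $r$, and they expect polynomial errors to be a feature of the model. The true order was left open.

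We determine this order. Let $A_t$ be the aggregate grown from $t$ particles at the origin $o$. Define $r$ by $\omega_dr^d=t$, where $\omega_d$ is the volume of the unit ball, and set
$$\In_t=r-\min\{|x|:x\notin A_t\},\qquad \Out_t=\max\{|x|:x\in A_t\}-r .$$

\begin{thm}\label{thm:errors}
Let $d\ge3$, and let the offspring law have mean one, positive variance and an exponential moment. There are $c,C>0$ for which the following holds.
\begin{enumerate}[(i)]
\item If $d=3$, then for every $\lambda\ge1$,
$$\liminf_{t\to\infty}\ \Pr\big[\max(\In_t,\Out_t)\le\lambda\sqrt r\ \text{ and }\ \In_t+\Out_t\ge\sqrt r/\lambda\big]\ \ge\ 1-C/\lambda .$$
\item If $d=4$, then with probability tending to one,
$$c\log r\le\In_t\le C\log r,\qquad c\log r\le\Out_t\le C\log r .$$
\item If $d\ge5$, then with probability tending to one,
$$c\sqrt{\log r}\le\In_t\le C\sqrt{\log r},\qquad c\log r\le\Out_t\le C\log r .$$
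\end{enumerate}
In (ii) and (iii), the upper bounds hold almost surely for all large $t$.
\end{thm}

For these offspring laws, the errors are therefore polynomial in dimension three only. We do not treat heavy-tailed offspring laws or $d\le2$. The outer bounds come from Theorem~\ref{thm:main} below, a local statement valid for any initial configuration.

Our route to the outer bound is the one found by Duminil-Copin, Lucas, Yadin and Yehudayoff \cite{DLYY} for IDLA on percolation clusters. They pause the particles on a sphere. Since the paused aggregate is nearly full, few particles are left over. These are absorbed in shells of geometrically decreasing widths, and the last handful cannot go far, because each step outward uses up a particle.

Two changes are needed here. A global count of the leftover particles gives at best an error $r^{1-1/d}$. We therefore run the scheme inside small cubes, and measure what is left over by the number of topplings per site. Also, the last step of the scheme is false with branching: two particles can build an arm of length $n$, at a cost exponential in $n$. We show that no cheaper arm exists. These arms are what separates the two errors when $d\ge5$.

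Other ingredients are borrowed as well. Martingales built from harmonic functions are used as in \cite{LBG,JLS1}, and Theorem~\ref{thm:main} plays the role of the lemma on thin tentacles in \cite{JLS1}. The comparison function $\gamma$ of Section~\ref{sec:upper} is taken from Levine and Peres \cite{LP}. The quadratic barrier of Lemma~\ref{lem:halve} is the classical non-degeneracy argument for the obstacle problem \cite{Caf}.

\subsection{Definition of branching IDLA}

Write $B(z,a)=\{x\in\Z^d:|x-z|<a\}$, $B_a=B(o,a)$ and $[x]=1+|x|$. For functions on $\Z^d$, let $\ip{f,g}=\sum_xf(x)g(x)$, let $Pf(x)$ be the average of $f$ over the neighbors of $x$, and let $\Delta f=Pf-f$. Thus $\Delta|x|^2=1$.

Let $\xi$ be a random variable in $\N=\{0,1,2,\dots\}$. An \emph{instruction} at $x$ places $\xi$ particles on independent uniform neighbors of $x$; we view it as a function $\Z^d\to\N$. Each site carries a stack $\Xi_{x,1},\Xi_{x,2},\dots$ of instructions, all independent. To \emph{topple} $x$ is to remove one particle from $x$ and execute the first unused instruction at $x$.

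A \emph{process} is given by a finite initial configuration $\eta_0$ and a \emph{cap} $U:\Z^d\to\N\cup\{\infty\}$. Toppling $x$ is \emph{allowed} if $x$ holds at least two particles and has toppled fewer than $U(x)$ times. We perform allowed topplings, in a fixed order of priority, until none is left. This ends almost surely when $\E\xi=1$ and $\xi$ is not constant, because the number of particles then performs a recurrent random walk with steps at least $-1$.

The \emph{odometer} $u(x)$ is the number of topplings at $x$. The final configuration is
$$\eta=\eta_0+J_u-u,\qquad\text{where}\quad J_w=\sum_y\sum_{k\le w(y)}\Xi_{y,k}.$$
Note that $\eta(x)\ge1$ if $u(x)>0$, and that $\eta(x)\le1$ if $u(x)<U(x)$. The aggregate $A_t$ is the final occupied set of the \emph{free} process, with $\eta_0=t\one_o$ and $U\equiv\infty$. It is also the set of visited sites. The process \emph{stopped outside} $B_a$ has the same $\eta_0$, with cap $\infty$ on $B_a$ and $0$ elsewhere.

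The Abelian property takes the form of a least action principle (compare \cite{DF,FLP}): $u$ is the smallest function $w:\Z^d\to\N$ such that
\begin{equation}\label{eq:lap}
w(x)\ge\min\{U(x),\ \eta_0(x)+J_w(x)-1\}\qquad\text{for all }x .
\end{equation}
Indeed, $u$ satisfies \eqref{eq:lap}. Also, a sequence of allowed topplings never exceeds a solution $w$, since the first toppling to do so would violate \eqref{eq:lap} at its site. In particular, $u$ does not depend on the order of topplings and is nondecreasing in $U$.

\subsection{Assumptions}

Throughout, $d\ge3$ and the offspring law satisfies two conditions.

\medbreak\noindent\textbf{Criticality $(Cr)$:} $\E\xi=1$ and $\sigma^2=\operatorname{Var}\xi>0$.

\medbreak\noindent\textbf{Exponential moment $(EM)$:} $\E e^{a\xi}<\infty$ for some $a>0$.

\medbreak\noindent
By $(Cr)$, both $\Pr[\xi=0]$ and $\Pr[\xi\ge2]$ are positive. Constants $c,C$ depend only on $d$ and the law of $\xi$, and $f\asymp g$ means $cg\le f\le Cg$.

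\subsection{Main results}

The general theorem says that a small odometer cannot carry particles across an initially empty region.

\begin{thm}\label{thm:main}
There exist $\eps_0,c,C>0$ with the following property. Let $z\in\Z^d$ and $\ell\ge1$, and let $u$ be the odometer of a process with $\eta_0=0$ on $B(z,\ell)$. Then
$$\Pr\big[u(z)>0\ \text{ and }\ u\le\eps_0\ell^2\text{ on }B(z,\ell)\big]\le Ce^{-c\ell}.$$
\end{thm}

As a consequence, an outer bound follows whenever the stopped process has little left over near its boundary.

\begin{cor}\label{cor:outer}
Let $2\le\delta\le r$, and let $u$ be the odometer of the process stopped outside $B_{r+\delta}$. Then
$$\Pr\big[A_t\not\subset B_{r+\delta}\ \text{ and }\ u\le\eps_0\delta^2/4\text{ outside }B_r\big]\le Cr^de^{-c\delta}.$$
\end{cor}

\begin{proof}
If the stopped process sends no particle out of $B_{r+\delta}$, it coincides with the free process. So $A_t\not\subset B_{r+\delta}$ forces $u(z)>0$ for some $z$ with $r+\delta-1\le|z|<r+\delta$. The ball $B(z,\delta/2)$ misses $B_r$. Apply Theorem~\ref{thm:main} and sum over $z$.
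\end{proof}

\section{Upper bounds on the errors}\label{sec:upper}

In this section we deduce the upper bounds in Theorem~\ref{thm:errors} from Corollary~\ref{cor:outer}. We must show that the stopped process fills a ball and has a small odometer outside it.

Let $G$ be the Green function of simple random walk, so that $\Delta G=-\one_o$. By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{eq:G}
G(x)=\frac{2}{(d-2)\omega_d}\,|x|^{2-d}+O(|x|^{-d}).
\end{equation}
Let $G_D(x,y)\le G(x-y)$ be the Green function of the walk killed on leaving $D$.

Consider a process with $\sum_xU(x)<\infty$. For a function $g$ and a set $E$, put
$$M_E(g)=\sum_{y\in E}\sum_{k\le u(y)}\big(\ip{\Xi_{y,k},g}-Pg(y)\big),\qquad M=M_{\Z^d}.$$
Then
\begin{equation}\label{eq:balance}
\ip{\eta,g}=\ip{\eta_0,g}+\ip{u,\Delta g}+M(g).
\end{equation}
Each toppling reads a fresh instruction. So $M_E(g)$ is the final value of a martingale with a bounded number of steps, and has mean zero. A toppling at $y\in E$ contributes the conditional variance
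\begin{equation}\label{eq:var}
\sigma^2(Pg(y))^2+P(g^2)(y)-(Pg(y))^2 .
\end{equation}
For a finite set $D$, the \emph{noise in} $D$ is the function $N(x)=M(G_D(x,\cdot))$, which vanishes off $D$. Since $\Delta N(x)=-M(\one_x)$ for $x\in D$, equation \eqref{eq:balance} gives
\begin{equation}\label{eq:pde}
\Delta(u-N)=\eta-\eta_0\qquad\text{on }D .
\end{equation}
The noise is controlled by an inequality of Bernstein--Freedman type.

\begin{lemma}\label{lem:noise}
If $|g|\le G(o)$, then for all $a,V>0$,
$$\Pr\Big[|M_E(g)|\ge a,\ \sum_{y\in E}u(y)P(g^2)(y)\le V\Big]\le2\exp\big(-c\min(a^2/V,a)\big).$$
\end{lemma}

\begin{proof}
By $(Cr)$ and $(EM)$, we have $\E s^\xi\le\exp(s-1+C(s-1)^2)$ for $s$ near $1$. Take $s=P(e^{\theta g})(y)$. For $|\theta|\le\theta_0$, a small constant, this gives
$$\E\exp\big(\theta\ip{\Xi_{y,k},g}-\theta Pg(y)\big)\le\exp\big(C\theta^2P(g^2)(y)\big).$$
Hence $\exp(\theta M_E(g)-C\theta^2\sum_Eu\,P(g^2))$ is a supermartingale along the topplings. Use Markov's inequality with $\theta=\pm\min(\theta_0,a/(2CV))$.
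\end{proof}

We also need the standard gambler's ruin estimate in a ball.

\begin{lemma}\label{lem:ruin}
Let $x\in B_a$ and $k\ge1$. A simple random walk from $x$ reaches distance $k$ from $x$ no later than it leaves $B_a$ with probability at most $C(a+1-|x|)/k$. Consequently,
\begin{equation}\label{eq:green}
G_{B_a}(x,y)\le C[x-y]^{2-d}\min\Big\{1,\frac{a+1-|x|}{[x-y]}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a unit vector $e$ with $x\cdot e=|x|$, and let $p(y)=a+1-y\cdot e$. The function $|y-x|^2+d\,p(y)(p(x)+k+1-p(y))$ is harmonic, and equals $d(k+1)p(x)$ at $x$. Stop the walk when it leaves $B_a\cap B(x,k)$. At that time the function is nonnegative, and it is at least $k^2$ if distance $k$ was reached. Optional stopping gives the first claim. For \eqref{eq:green}, take $k=|x-y|/2$ and use the Markov property and \eqref{eq:G}.
\end{proof}

From now on $t$ is large. Define
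$$\gamma(x)=tG(x)+|x|^2-\frac d{d-2}r^2,\qquad\text{so that}\quad\Delta\gamma=1-t\one_o .$$
By \eqref{eq:G}, $\gamma(x)=\Gamma(|x|)+O((r/|x|)^d)$, where $\Gamma(a)=\frac2{d-2}r^da^{2-d}+a^2-\frac d{d-2}r^2$. We have $\Gamma(r)=\Gamma'(r)=0$ and $\Gamma''\ge2$, while $\Gamma''\le C$ on $[r/4,\infty)$. When $|x|/r$ is small, the term $tG(x)\asymp r^d[x]^{2-d}$ dominates. So there is $C_0\ge1$ such that
\begin{equation}\label{eq:gamma}
\gamma(x)\ge(r-|x|)^2-C_0\ \text{ for all }x,\qquad|\gamma(x)|\le C_0\ \text{ if }\big||x|-r\big|\le1 .
\end{equation}
Take $\delta$ with $\sqrt{10C_0}\le\delta\le r^{2/3}$, and put
$$R=r+\delta,\qquad W=\gamma+\delta^2,\qquad s(x)=\big|r-|x|\big|+\delta .$$
The same expansion gives
\begin{equation}\label{eq:W}
W(x)\asymp s(x)^2\,(r/[x])^{d-2}\qquad\text{for }|x|\le2r .
\end{equation}
The \emph{capped process} has $\eta_0=t\one_o$ and $U=\lceil2W\rceil\one_{B_R}$. Note that $\sum_xU(x)\le Cr^{d+2}$. In this section, $u$ is its odometer, $N$ is its noise in $B_R$, and $G_R=G_{B_R}$. Define the event
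$$\cN_\eps=\{|N|\le\eps W\text{ on }B_R\}.$$
The next lemma is deterministic. It shows that on this event the cap has no effect and the odometer is close to $\gamma$.

\begin{lemma}\label{lem:bulk}
There is $C_1=C_1(d)$ such that, if $C_0/\delta^2\le\eps\le1/10$, the following holds on $\cN_\eps$.
\begin{enumerate}[(a)]
\item $u<U$ on $B_R$, so $u$ is the odometer of the process stopped outside $B_R$.
\item $|u-\gamma|\le\eps\gamma+4\eps\delta^2$ on $B_r$, and $B_{r-\delta}\subset A_t$.
\item $u\le C_1\eps\delta^2$ outside $B_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=u-N-\gamma$. By \eqref{eq:pde}, $\Delta h=\eta-1$ on $B_R$, so $h$ is subharmonic on $\{u>0\}$. At a site of $B_R$ with $u=0$, we have $h\le\eps W-\gamma\le\eps\delta^2+C_0$. Outside $B_R$, we have $h=-\gamma\le C_0$. The maximum principle gives
\begin{equation}\label{eq:h}
h\le2\eps\delta^2\qquad\text{everywhere}.
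\end{equation}
Thus $u\le\gamma+2\eps\delta^2+\eps W\le(1+\eps)W<U$ on $B_R$, which is (a).

By (a), $\eta\le1$ on $B_R$, so $h$ is superharmonic there. For $r\le|x|<r+1$, \eqref{eq:gamma} gives $h\ge-\eps W-\gamma\ge-3\eps\delta^2$. Hence $h\ge-3\eps\delta^2$ on $B_r$. Together with \eqref{eq:h}, this proves the inequality in (b). On $B_{r-\delta}$ we have $\gamma\ge0.9\delta^2$, and so $u>0$.

Finally, $u-N$ is subharmonic on $B_R\setminus B_r$ and vanishes outside $B_R$. For $r-1\le|x|<r$, it equals $h+\gamma\le3\eps\delta^2$. So $u\le3\eps\delta^2+\eps W$ on $B_R\setminus B_r$, where $W\le C\delta^2$.
\end{proof}

It remains to estimate the probability of $\cN_\eps$. The dimension enters through
$$\kappa=\sum_{1\le k\le r}k^{3-d},$$
which has order $r$ for $d=3$, order $\log r$ for $d=4$, and order $1$ for $d\ge5$.

\begin{lemma}\label{lem:prob}
For $\eps\le1$, we have $\Pr[\cN_\eps^c]\le Cr^d\exp(-c\eps^2\delta^2/\kappa)$. If $d=3$ and $\delta=\lambda\sqrt r$, with $\lambda$ and $\eps$ fixed, then $\limsup_t\Pr[\cN_\eps^c]\le C(\eps\lambda)^{-6}$.
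\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:V}
\sum_yW(y)G_R(x,y)^2\le C\kappa W(x)\qquad\text{for }x\in B_R .
\end{equation}
Suppose $|x|\ge r/2$, and write $s=s(x)$, so that $W(x)\asymp s^2$ and $R+1-|x|\le2s$. For $|y|\ge r/4$ we have $W(y)\le C(s+|x-y|)^2$, and \eqref{eq:green} gives
\begin{equation}\label{eq:term}
W(y)G_R(x,y)^2\le Cs^2[x-y]^{4-2d}.
\end{equation}
These terms sum to at most $Cs^2\kappa$. The sites with $|y|<r/4$ contribute at most $Cr^{d+2}(sr^{1-d})^2\le Cs^2\kappa$.

Suppose instead $|x|<r/2$. Then $W(x)\asymp r^d[x]^{2-d}$, and $W(y)\le Cr^d[y]^{2-d}$ on $B_R$. The sites with $|y|\ge|x|/2$ contribute at most $C\kappa W(x)$. The others contribute at most $Cr^d[x]^{6-2d}\le C\kappa W(x)$. This proves \eqref{eq:V}.

Since $u\le3W$ and $W$ takes comparable values at neighboring sites, Lemma~\ref{lem:noise} yields
\begin{equation}\label{eq:point}
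\Pr[|N(x)|>\eps W(x)]\le2\exp(-c\eps^2W(x)/\kappa).
\end{equation}
A union bound gives the first assertion.

Now let $d=3$ and $\delta=\lambda\sqrt r$. Set $\ell_j=2^jr^{2/3}$. By \eqref{eq:point}, with probability $1-o(1)$ we have $|N|\le\eps W$ at all sites with $R-|x|>\ell_0/4$. To treat the other sites, cut $B_R$ into the layers
$$E_0=\{0<R-|y|\le\ell_0\},\qquad E_j=\{\ell_{j-1}<R-|y|\le\ell_j\}\quad(j\ge1,\ \ell_{j-1}<R).$$
Then $N=\sum_jN_j$, where $N_j(x)=M_{E_j}(G_R(x,\cdot))$.

For $|x|\ge r/4$, Lemma~\ref{lem:noise} applies to $N_j(x)$ with $V=Cs(x)^2\ell_j$. If $\ell_j\ge r/8$, this follows from \eqref{eq:V}. Otherwise, we sum $W(y)G_R(x,y)^2$ over the sites $y$ within distance one of $E_j$. Those with $|x-y|\le\ell_j$ contribute at most $Cs(x)^2\ell_j$, by \eqref{eq:term}. For each dyadic multiple $k$ of $\ell_j$, at most $Ck^2\ell_j$ of them satisfy $k<|x-y|\le2k$, and each contributes at most $C\ell_j^2s(x)^2k^{-4}$. The total is again at most $Cs(x)^2\ell_j$.

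For $j=0$, a union bound shows that with probability $1-o(1)$ we have $|N_0|\le\eps W/2$ at all sites with $R-|x|\le\ell_0/4$.

For $j\ge1$, the function $N_j$ is harmonic on $\{0<R-|x|<\ell_j/2-1\}$. Let $Z_j$ be the maximum of $|N_j|$ on $\{\ell_j/4\le R-|x|\le\ell_j/4+1\}$. A function $f$ harmonic on $B(x,n)$ satisfies $|f(x)|\le Cn^{-3}\sum_{B(x,n)}|f|$; this follows by averaging over radii the bound $Cn^{-2}$ on the exit distribution of a ball \cite[Lemma 1.7.4]{Law}. By Jensen's inequality,
$$Z_j^6\le C\ell_j^{-3}\sum_{\ell_j/8\le R-|y|\le3\ell_j/8}|N_j(y)|^6 .$$
The sum has at most $Cr^2\ell_j$ terms. Each has mean at most $C\ell_j^9$, by Lemma~\ref{lem:noise} with $V=C\ell_j^3$. So $\E Z_j^6\le Cr^2\ell_j^7$, and $Z=\sum_{j\ge1}Z_j/\ell_j$ satisfies
$$\|Z\|_6\le C\sum_jr^{1/3}\ell_j^{1/6}\le C\sqrt r .$$
If $R-|x|\le\ell_0/4$, optional stopping and Lemma~\ref{lem:ruin} give $|N_j(x)|\le Cs(x)Z_j/\ell_j$. Since $W(x)\ge c\,s(x)\delta$, we get $\sum_{j\ge1}|N_j(x)|\le\eps W(x)/2$ at all these sites unless $Z\ge c\eps\lambda\sqrt r$. The latter event has probability at most $C(\eps\lambda)^{-6}$.
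\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:errors}]
Fix $\eps_1\le1/10$ with $C_1\eps_1\le\eps_0/4$, and let $\cG=\cN_{\eps_1}\cap\{A_t\subset B_R\}$. Lemma~\ref{lem:bulk} and Corollary~\ref{cor:outer} give
\begin{equation}\label{eq:final}
\Pr[\In_t>\delta]\le\Pr[\cN_{\eps_1}^c],\qquad\Pr[\Out_t>\delta]\le\Pr[\cG^c]\le\Pr[\cN_{\eps_1}^c]+Cr^de^{-c\delta}.
\end{equation}
For $d=3$, take $\delta=\lambda\sqrt r$ and use the second part of Lemma~\ref{lem:prob}. For $d\ge4$, take $\delta=K\log r$ with $K$ a large constant. Both probabilities are then at most $t^{-2}$. For $d\ge5$, the first one is at most $t^{-2}$ already when $\delta=K\sqrt{\log r}$. The Borel--Cantelli lemma gives the almost sure statements.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin by bounding an arbitrary odometer by one that depends only on nearby stacks. For a cube $D\subset\Z^d$, let $\partial D$ be the set of its sites with a neighbor outside $D$, and let $D^\circ=D\setminus\partial D$. For an integer $H\ge1$, let $u_{D,H}$ be the odometer of the process with $\eta_0=(H+1)\one_{\partial D}$ and $U=H\one_D$. It equals $H$ on $\partial D$, and is a function of the stacks in $D$.

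\begin{lemma}\label{lem:compare}
Let $u$ be the odometer of a process with $\eta_0=0$ on $D^\circ$. If $u\le H$ on $D$, then $u\le u_{D,H}$ on $D$.
\end{lemma}

\begin{proof}
Let $w=\min(u,u_{D,H})$ on $D$ and $w=u$ elsewhere. It suffices to check \eqref{eq:lap} for $w$. Where $w(x)=u(x)$, it holds because $J_w\le J_u$. At any other site, $w(x)=u_{D,H}(x)<H$. Then $x\in D^\circ$, and $w(x)\ge J_{u_{D,H}}(x)-1\ge J_w(x)-1$.
\end{proof}

A \emph{dyadic cube} of side $m\in\{4,8,16,\dots\}$ is a set $Q=y+\{0,\dots,m-1\}^d$ with $y\in m\Z^d$. Let $Q^a$ be the set of sites within $\ell^\infty$-distance $a$ of $Q$, and put
$$Q^*=Q^m,\qquad Q'=Q^{m/2},\qquad H_m=m^2/16 .$$
The following lemma describes the passage through one shell. An odometer of order $m^2$ drops sharply across a shell of width of order $m$.

\begin{lemma}\label{lem:halve}
For every dyadic cube $Q$ of side $m$ and every $a>0$,
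$$\Pr\big[\max_{Q'}u_{Q^*,H_m}>a\big]\le Cm^d\exp\big(-c\min(a^2/m^3,a)\big).$$
\end{lemma}

\begin{proof}
Write $D=Q^*$ and $u=u_{D,H_m}$, and let $N$ be the noise in $D^\circ$. Since $d\ge3$, we have $\sum_yG_{D^\circ}(x,y)^2\le Cm$. So Lemma~\ref{lem:noise} applies with $V=Cm^3$, and $\max|N|\le a/2$ outside an event of the stated probability.

Assume this bound, fix $x_0\in Q'$, and let $h(x)=u(x)-N(x)-|x-x_0|^2$. By \eqref{eq:pde}, $\Delta h=\eta-1\ge0$ at the sites of $D^\circ$ where $u>0$. At the other sites of $D^\circ$, we have $h\le a/2$. On $\partial D$, we have $h\le H_m-m^2/4<0$. Hence $h(x_0)\le a/2$, and $u(x_0)\le a$.
\end{proof}

Once the odometer is small, we can bound the length of arms by a first moment. The reason is that each toppled site keeps a particle.

\begin{lemma}\label{lem:arm}
If $x\in D$ is at $\ell^\infty$-distance at least $n$ from $\partial D$, then
$$\Pr[u_{D,H}(x)>0]\le2dHe^{-n/\sqrt H}.$$
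\end{lemma}

\begin{proof}
Let $f=\E u_{D,H}$. Since $\eta\ge u_{D,H}/H$, equation \eqref{eq:balance} gives $\Delta f=\E\eta\ge f/H$ on $D^\circ$. With $\theta=H^{-1/2}$, let
$$\varphi(y)=2He^{-\theta n}\sum_{i=1}^d\cosh\big(\theta(y_i-x_i)\big).$$
Then $\Delta\varphi=\frac{\cosh\theta-1}d\varphi\le\varphi/H$, and $\varphi\ge H=f$ on $\partial D$. So $f-\varphi$ has no positive maximum in $D$, and $f(x)\le\varphi(x)$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. Around each toppled site, we pass through nested shells of halving widths, dividing the bound on the odometer by four each time. One of these passages must fail, and a failure at scale $m$ has probability exponentially small in $m$. An arm of length $\ell$ then requires independent failures whose scales add up to order $\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m_*$ be a large power of two, chosen below. Call a dyadic cube $Q$ of side $m\ge m_*$ \emph{bad} in the following cases:
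\begin{itemize}
\item $m>m_*$ and $\max_{Q'}u_{Q^*,H_m}>H_{m/2}$;
\item $m=m_*$ and $\max_Qu_{Q^*,H_m}>0$.
\end{itemize}
This event depends only on the stacks in $Q^*$. Let $p_m$ be its probability. For $m>m_*$, Lemma~\ref{lem:halve} gives $p_m\le Ce^{-cm}$, with constants independent of $m_*$. For $m=m_*$, let $a=\lceil m^{7/4}\rceil$. If $u_{Q^*,H_m}\le a$ on $Q'$, then $u_{Q^*,H_m}\le u_{Q',a}$ on $Q'$, by Lemma~\ref{lem:compare}. So Lemmas~\ref{lem:halve} and~\ref{lem:arm} give
$$p_m\le Cm^de^{-c\sqrt m}+2d\,a\,m^de^{-m/(2\sqrt a)}\qquad(m=m_*),$$
which tends to zero as $m_*\to\infty$.

Let $m_0$ be the power of two with $\ell/(16\sqrt d)<m_0\le\ell/(8\sqrt d)$, and let $\eps_0=1/(4096\,d)$. Then $\eps_0\ell^2\le H_{m_0}$. By enlarging the constant $C$ in the theorem, we may assume $m_0\ge m_*$. Suppose that $u(z)>0$ and $u\le\eps_0\ell^2$ on $B(z,\ell)$.

We claim that every $x\in B(z,\ell/2)$ with $u(x)>0$ lies in a bad cube of side between $m_*$ and $m_0$. Let $Q_m$ be the dyadic cube of side $m$ containing $x$, and suppose that none of these cubes is bad. Since $Q_{m_0}^*\subset B(z,\ell)$, we have $u\le H_{m_0}$ on $Q_{m_0}^*$. If $u\le H_m$ on $Q_m^*$ and $m>m_*$, then Lemma~\ref{lem:compare} gives $u\le H_{m/2}$ on $Q_m'\supset Q_{m/2}^*$. Descending to $m_*$ and using Lemma~\ref{lem:compare} once more, we get $u(x)=0$. This proves the claim.

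A toppled site of $B(z,\ell)$ has a neighbor that toppled earlier. Hence there is a nearest-neighbor path in $B(z,\ell/2)$, from $z$ to a site at distance at least $\ell/2-1$, on which $u>0$. Cover it by bad cubes as in the claim. Go through these cubes in decreasing order of side, and keep $Q$ if $Q^*$ is disjoint from the corresponding sets of the cubes already kept. Each discarded cube lies in $Q^{3m}$ for some kept cube $Q$ of side $m$, so these enlargements cover the path. We obtain bad cubes $Q_{(1)},\dots,Q_{(n)}$, of sides $m_1,\dots,m_n$, such that
\begin{itemize}
\item the sets $Q_{(i)}^*$ are disjoint;
\item $z\in Q_{(1)}^{3m_1}$, and consecutive sets $Q_{(i)}^{3m_i}$ are within distance one of each other;
\item $m_1+\dots+m_n\ge c\ell$.
\end{itemize}

For a fixed sequence with these properties, the events that the cubes are bad are independent. Given $m_1$, there are at most $C$ choices for $Q_{(1)}$. Given $Q_{(i)}$ and $m_{i+1}$, there are at most $C(m_i/m_*)^d$ choices for $Q_{(i+1)}$. So the probability that such a sequence of bad cubes exists is at most
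$$e^{-c\ell/m_*}\sum_{n\ge1}\Big(C\sum_{m\ge m_*}(m/m_*)^d\,e^{m/m_*}\,p_m\Big)^n,$$
where $m$ runs over powers of two. The quantity in parentheses tends to zero as $m_*\to\infty$. Fix $m_*$ so that it is at most $1/2$.
\end{proof}

\section{Lower bounds on the errors}

We return to the capped process of Section~\ref{sec:upper}. On $\cG$, it coincides with the free process, and $\eta=\one_{A_t}$. For $d=3$ we take $\delta=r^{2/3}$, and for $d\ge4$ we take $\delta=K\log r$ as in \eqref{eq:final}. In both cases $\Pr[\cG]\to1$. We write $\rho(x)=(r-|x|)_+$, and ``w.h.p.'' means with probability tending to one.

\subsection{Dimension three}

Let $g(x)=x_1$. On $\cG$, equation \eqref{eq:balance} gives $\sum_{x\in A_t}x_1=M(g)$. By \eqref{eq:var}, the conditional variances of this martingale add up to $\sum_yu(y)(\sigma^2y_1^2+1/3)$.

For every fixed $\eps>0$, the event $\cN_\eps$ holds w.h.p. Lemma~\ref{lem:bulk} therefore shows that this sum, divided by $r^7$, converges in probability to
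$$\tau^2=\sigma^2\int_{|y|<1}\big(2|y|^{-1}+|y|^2-3\big)\,y_1^2\,dy>0 .$$
The conditional fourth moments add up to at most $Cr^4\sum_yU(y)\le Cr^9=o(r^{14})$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, $r^{-7/2}\sum_{x\in A_t}x_1$ converges in law to a centered Gaussian of variance $\tau^2$.

Suppose that $\cG$ holds and $\In_t+\Out_t<\sqrt r/\lambda$. Then $A_t$ is the union of a centered ball, on which $x_1$ sums to zero, and at most $Cr^2(\sqrt r/\lambda+1)$ further sites. So $|\sum_{A_t}x_1|\le Cr^{7/2}/\lambda$ for large $t$. This has probability at most $C/\lambda+o(1)$, which completes the proof of (i).

\subsection{The outer error for $d\ge4$}

Let $b=\sqrt{\log r}$ and $r'=r-b$, and run the process with cap $U\one_{B_{r'}}$. It uses only the stacks in $B_{r'}$. Its odometer is at most $u$, so on $\cG$ it leaves at most one particle at each site of $B_{r'}$.

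By Lemma~\ref{lem:noise} with $g\equiv1$ and $V=Cr^{d+2}$, its final number of particles is w.h.p.\ $t+o(br^{d-1})$. Since $|B_{r'}|\le t-cbr^{d-1}$, w.h.p.\ at least $cbr^{d-1}$ particles sit on the $O(r^{d-1})$ sites just outside $B_{r'}$. Each of these sites is fed by at most $C\log^2r$ instructions, so by $(EM)$ w.h.p.\ none holds more than $r$ particles. Thus w.h.p.\ at least $r$ of them hold two particles or more.

Condition on the stacks in $B_{r'}$, on this last event. Let $p=\Pr[\xi\ge2](2d)^{-2}$ and $n=\lfloor\log r/(4\log(1/p))\rfloor$. Select $\lceil\sqrt r\rceil$ of these sites, at mutual distances larger than $3n$. For each selected $x$, choose a lattice unit vector $e$ with $x\cdot e\ge|x|/\sqrt d$. The segments $x,x+e,\dots,x+ne$ are disjoint and lie outside $B_{r'}$.

With probability at least $p^n\ge r^{-1/4}$, the first instruction at $x+ie$ sends at least two particles to $x+(i+1)e$, for every $0\le i<n$. These events are independent, so w.h.p.\ one of them occurs. The corresponding topplings are allowed in the free process. Hence $x+ne\in A_t$, and $\Out_t\ge n/\sqrt d-b\ge c\log r$.

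\subsection{The inner error for $d=4$}

We look for a nonnegative harmonic function $g$ with $M(g)$ very negative. Let $L=r^{1/3}$, $R'=R+2L$ and $n=\lceil r^{1/10}\rceil$. Choose unit vectors $e_1,\dots,e_n$ at mutual distances at least $cr^{-1/10}$. Let $z_i$ be a lattice point nearest to $(R+L)e_i$, and let
$$g_i=L^{-1}G_{B_{R'}}(z_i,\cdot).$$
This function is nonnegative, and harmonic on $B_R$. By \eqref{eq:green}, $g_i(y)\le C[y-z_i]^{-3}$. With \eqref{eq:W}, this gives
\begin{equation}\label{eq:gi}
g_i(o)\le Cr^{-3},\qquad\sum_yU(y)P(g_i^2)(y)\le C\log r .
\end{equation}

For each power of two $k\in[10L,r^{2/3}]$, let $y_{i,k}$ be a lattice point nearest to $(R'-k)e_i$. The ball $B(y_{i,k},k-1)$ lies in $B_{R'}$, and $|z_i-y_{i,k}|\le k-L+2$. Applying \eqref{eq:G} and optional stopping in this ball gives $G_{B_{R'}}(z_i,y_{i,k})\ge cLk^{-3}$. By Harnack's inequality \cite[Theorem 1.7.2]{Law}, $g_i\asymp k^{-3}$ on $B(y_{i,k},k/5)$.

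Let $F_i=\bigcup_kB(y_{i,k},k/10)$. The balls in this union are disjoint, and $k/2\le\rho\le2k$ on the ball of index $k$. Different sets $F_i$ are at distance at least $cr^{9/10}$. At each $y\in\bigcup_iF_i$, \emph{mark} the first $\lfloor\rho(y)^2/2\rfloor$ instructions. On $\cG$ all marked instructions are used, by Lemma~\ref{lem:bulk}(b) and \eqref{eq:gamma}. Let $S_{ij}$ be the sum of $\ip{\Xi_{y,l},g_i}-Pg_i(y)$ over the marked instructions $\Xi_{y,l}$ with $y\in F_j$.

The variables $S_{ii}$ are independent. In $S_{ii}$, each scale $k$ contributes order $k^6$ independent centered terms. Each term has variance of order $k^{-6}$, by \eqref{eq:var}, and third absolute moment at most $Ck^{-9}$. So $\operatorname{Var}S_{ii}\asymp\log r$, and the third moments add up to at most $C/r$. By the Berry--Esseen theorem, there is a constant $\beta>0$ such that
$$\Pr[S_{ii}\le-\beta\log r]\ge r^{-1/20}.$$
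Hence w.h.p.\ some index $i$ satisfies $S_{ii}\le-\beta\log r$. Let $\iota$ be the first one, with $\iota=1$ if there is none.

For each $i$, the sum $\sum_{j\ne i}S_{ij}$ has variance at most $Cn\,r^4\,r^{-27/5}\le Cr^{-13/10}$. So w.h.p.\ all these sums are at most $1$. Given the marked instructions, which determine $\iota$, the contribution of the unmarked ones to $M(g_\iota)$ is still a martingale. Its second moment is at most $C\log r$, by \eqref{eq:var} and \eqref{eq:gi}. We conclude that w.h.p.
\begin{equation}\label{eq:low}
M(g_\iota)\le-\tfrac12\beta\log r .
\end{equation}

We now use the divisible sandpile \cite[Theorem 1.3]{LP}: for every $a\ge1$ there are functions $v\ge0$ and $0\le\nu\le1$, both vanishing outside $B_{a+C}$, with $\nu=\omega_da^d\one_o+\Delta v$. Take $a=r-(\In_t)_+-C$, so that $\nu\le\one_{A_t}$. On $\cG$, equation \eqref{eq:balance} gives
$$M(g_\iota)=\ip{\one_{A_t},g_\iota}-t\,g_\iota(o)\ge(\omega_4a^4-t)\,g_\iota(o)\ge-C\big((\In_t)_++1\big).$$
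Comparing with \eqref{eq:low}, we get $\In_t\ge c\log r$ w.h.p. This completes the proof of (ii).

\subsection{The inner error for $d\ge5$}

Let $\ell=\alpha\sqrt{\log r}$, where $\alpha>0$ is a small constant. We first show that there is $C_2$, independent of $\alpha$, such that uniformly over $z$ with $\ell\le r-|z|<\ell+1$,
\begin{equation}\label{eq:typical}
\Pr\big[u(y)\le C_2\ell^2\text{ for all neighbors }y\text{ of }z\big]\to1 .
\end{equation}

Take $\eps=(\log r)^{-1/3}$, so that $\eps\delta^2=K^2(\log r)^{5/3}$. By Lemma~\ref{lem:prob}, $\cN_\eps$ holds w.h.p. On this event, Lemma~\ref{lem:bulk} gives $u(y)\le C(\rho(y)^2+\eps\delta^2)$ for $|y|\ge r/4$. Let $x\in B_R\cap B(z,\log^3r)$. We have $\rho(y)\le\rho(x)+|x-y|$. Since $d\ge5$, \eqref{eq:green} gives
$$\sum_yG_R(x,y)^2\le C,\qquad\sum_y[x-y]^2G_R(x,y)^2\le Cs(x).$$
In the variance bound of Lemma~\ref{lem:noise}, the sites with $|y|<r/4$ contribute at most $Cs(x)^2r^{4-d}\le1$. So, on $\cN_\eps$, that lemma applies to $N(x)$ with $V=C(\rho(x)^2+(\log r)^{5/3})$. Take $a=(\rho(x)+(\log r)^{5/6})\log\log r$, and sum over the $O(\log^{3d}r)$ choices of $x$. We find that w.h.p.
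$$|N(x)|\le\rho(x)^2+(\log r)^{9/10}\qquad\text{for all }x\in B(z,\log^3r).$$

Recall that $h=u-N-\gamma$ is subharmonic on $\{u>0\}$. By \eqref{eq:gamma}, $h\le(\log r)^{9/10}+C_0$ at the sites of $B(z,\log^3r)$ where $u=0$. Run a random walk from a neighbor $y$ of $z$ until it hits $\{u=0\}$ or travels a distance $\frac12\log^3r$. By Lemma~\ref{lem:ruin}, the second alternative has probability at most $C\log^{-2}r$, and \eqref{eq:h} bounds $h$ in that case. Hence $h(y)\le(\log r)^{9/10}+C$, and
$$u(y)=h(y)+\gamma(y)+N(y)\le C(\ell+2)^2+2(\log r)^{9/10}+C .$$
This proves \eqref{eq:typical}. Since $\cG$ holds w.h.p., \eqref{eq:typical} also holds for the odometer of the free process, which we denote by $u$ from now on.

Let $Y$ be a set of at least $r$ such sites $z$, at mutual distances at least $3$, and let $H=\lceil C_2\ell^2\rceil$. Call $z\in Y$ \emph{shielded} if the first $H$ instructions at each of its neighbors are empty. These events are independent, with probability $q=\Pr[\xi=0]^{2dH}$. Fix $\alpha$ so small that $q\ge r^{-1/2}$.

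Choose $\zeta\in Y$ uniformly, independently of the stacks. Insert $H$ empty instructions on top of the stack at each neighbor of $\zeta$. With respect to the original law, the modified stacks have density $S/(q|Y|)$, where $S$ is the number of shielded sites. The two laws are therefore within total variation distance $(q|Y|)^{-1/2}\le r^{-1/4}$.

By \eqref{eq:typical}, w.h.p.\ the original odometer $u$ is at most $H$ at the neighbors of $\zeta$. In that case the modification can only decrease $J_u$, so $u$ satisfies \eqref{eq:lap} for the modified stacks too. The modified odometer is then at most $H$ at the neighbors of $\zeta$. These neighbors emit nothing, and $\zeta$ is never visited. Thus $\In_t\ge\ell$ w.h.p.\ for the modified stacks, and hence for the original ones. This completes the proof of (iii), and of Theorem~\ref{thm:errors}. \qed

\end{document}
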